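\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Random Geometric Graph Diameter to Second Order]{Random Geometric Graph Diameter in the Unit Ball to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose $n$ independent uniform points in the Euclidean unit ball $\BB\subset\Rr^d$, $d\ge2$, and form a graph $G$ by joining the pairs at $\ell_p$-distance at most $\lambda$. Put $N=n\lambda^d/\vol(\BB)$. We show that throughout the connected regime, almost always,
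$\diam(G)=\diam_p(\BB)\bigl(1+(\mu+o(1))N^{-\beta}\bigr)/\lambda+O(1)$.
The exponent $\beta$ is $2/(d+1)$ for $1<p\le2$, is $p/(p+d-1)$ for $2<p<\infty$, and is $1$ for $p\in\{1,\infty\}$. The constant $\mu>0$ is the time constant of a directed Poisson model. We also resolve the $O(1)$ term into rounding and boundary effects, which locates the radii at which the diameter changes its value.
\end{abstract}

\maketitle

\section{Introduction}

In a random geometric graph, points are scattered over a metric space and nearby points are joined by edges; the standard reference is \cite{P03}. When the points are dense, a shortest path is nearly straight and its edges have nearly the greatest permitted length. Each edge nevertheless loses a little ground. In this article we determine how much the losses add to the diameter.

We work with the \emph{unit ball random geometric graph} $G=G^d_p(\lambda,n)$, for fixed $d\ge2$ and $p\in[1,\infty]$. Its vertex set $V_n$ consists of $n$ independent uniform points of the Euclidean unit ball $\BB\subset\Rr^d$, and $x,y$ are adjacent when $\|x-y\|_p\le\lambda$. The density is measured by $N=n\lambda^d/\vol(\BB)$, and $G$ becomes connected when $N$ is of order $\ln n$. R.~Ellis, J.~Martin and C.~Yan \cite[Theorem 10]{EMY} proved that from that point on
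\[
\diam(G)\le\diam_p(\BB)\bigl(1+O((\ln\ln n/\ln n)^{1/d})\bigr)/\lambda .
\]

Sharper upper bounds are known for the Euclidean metric, when $N/\ln n$ exceeds a large constant. In a square, J.~D\'iaz, D.~Mitsche, G.~Perarnau and X.~P\'erez-Gim\'enez \cite{DMPP} reduced the relative error to $O(N^{-2/3})$ in a wide range of $\lambda$. V.~Dani, D\'iaz, T.~Hayes and C.~Moore \cite{DDHM} then showed that vertices at distance $\ell\lambda$ are joined by at most $\lceil\ell+CN^{-2/3}(\ell+\ln n)\rceil$ edges, and carried their method over to higher dimensions. The lower bound in \cite{DMPP} has relative size $(N\ell)^{-2/3}$, so it does not match. For constant supercritical $N$, graph distance is governed by a time constant; see \cite{YCG} for $\Rr^d$ and \cite{DGM} for compact manifolds. The latter paper also shows that this constant tends to $1$ as $N\to\infty$.

We prove that for all $d\ge2$ and all $p$, with probability tending to one, either $G$ is disconnected or
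\begin{equation}\label{eq:intro}
\diam(G)=\frac{\diam_p(\BB)}{\lambda}\Bigl(1+\frac{\mu+o(1)}{N^{\beta}}\Bigr)+O(1),
\qquad
\beta=\begin{cases}\frac2{d+1},&1<p\le2,\\[2pt] \frac p{p+d-1},&2<p<\infty,\\[2pt] 1,&p\in\{1,\infty\},\end{cases}
\end{equation}
where $0<\mu<\infty$ depends only on $d$ and $p$. At the connectivity threshold, the true relative error is therefore of order $(\ln n)^{-\beta}$. Theorem~\ref{thm:main} is a finer statement, which accounts for the $O(1)$ term as well. Its ingredients are
\begin{itemize}
\item a directed Poisson model that defines $\mu$, with explicit bounds on $\mu$ (Proposition~\ref{prop:mu} of \S\ref{sec:model});
\item a second-order lower bound for $\diam(G)$ (Theorem~\ref{thm:lower} of \S\ref{sec:lower});
\item a linear bound on graph distances, used to get around holes in $V_n$ (Proposition~\ref{prop:absolute} of \S\ref{sec:absolute}); and
\item an upper bound with the same constants as the lower bound (Theorem~\ref{thm:upper} of \S\ref{sec:upper}).
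\end{itemize}
Subadditivity and the counting of skeletons are standard tools of first-passage percolation, for which see H.~Kesten \cite{Kes}. Greedy steps along a thin strip were used in \cite{DMPP}, and the repair of a nearly straight route by detours comes from \cite{EMY}.

\section{Definitions and notation}\label{sec:notation}

We write $\|\cdot\|$ for the $\ell_p$-norm, $|\cdot|$ for the Euclidean norm, and $d_G$ for graph distance. An event holds \emph{almost always} (a.a.) if its probability tends to $1$ as $n\to\infty$. The letters $c,C$ denote positive constants independent of $n$. The $\ell_p$-diameters of the ball and of the vertex set are
\[
D=\diam_p(\BB)=2\max\{1,d^{1/p-1/2}\},\qquad \Delta=\max_{x,y\in V_n}\|x-y\| .
\]
Let $q=\max\{2,p\}$ if $1<p<\infty$, and $q=\infty$ if $p\in\{1,\infty\}$. The exponent in \eqref{eq:intro} then satisfies $1/\beta=1+(d-1)/q$. Put
\[
R=1/\lambda,\qquad \eps=N^{-\beta}.
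\]
Let $\kappa$ be the volume of the Euclidean unit ball of $\Rr^{d-1}$, and define
\[
\Lambda(t)=\int_{\Rr^{d-1}}(t-|v|^2)_+\,dv=\frac{2\kappa\,t^{(d+1)/2}}{d+1},
\qquad
t_n=\begin{cases}\bigl(\frac{d-1}{2\kappa}\ln n\bigr)^{2/(d+1)},&p=2,\\ 0,&p\ne2.\end{cases}
\]
Thus $\Lambda(t_n)=\frac{d-1}{d+1}\ln n$ when $p=2$. With $\mu$ as in Proposition~\ref{prop:mu} below, the second-order term of the diameter is
\[
E=\eps\,(\mu DR+t_n).
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$, $p\in[1,\infty]$ and $0<\lambda=\lambda(n)\le 3D/4$. Fix $\delta\in(0,1)$ and a sequence $\omega=\omega(n)\to\infty$. Then, almost always, either $G$ is disconnected or
\[
\Bigl\lceil\frac\Delta\lambda+(1-\delta)E-\omega\eps\Bigr\rceil
\le\diam(G)\le
\Bigl\lceil\frac\Delta\lambda+(1+\delta)E+\omega\eps\Bigr\rceil .
\]
\end{theorem}

If $\lambda\to0$ or $p=2$, then $\eps=o(E)$ and the terms $\omega\eps$ can be dropped. For $\lambda>3D/4$, monotonicity gives $\diam(G)\le2$ a.a., and the diameter is $1$ exactly when $\Delta\le\lambda$.

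We adopt three conventions for the proof. First, it suffices to argue along a subsequence of any given subsequence, so in every case distinction we assume that one case holds for all $n$. There is $c_0>0$ such that $G$ is a.a.\ disconnected when $N\le c_0\ln n$ \cite[Theorem 6(ii)]{EMY}. Hence we assume that $N\ge c_0\ln n$.

Second, we dilate space by the factor $R$. The vertices now lie in $R\BB$ with density $N$, the edges have length at most $1$, and the largest distance between vertices is $R\Delta$.

Third, we use the usual coupling with Poisson processes $\PP^-\subseteq\PP^+$ on $\Rr^d$, of intensities $(1\mp n^{-1/4})N$. Outside an event of probability $O(e^{-c\sqrt n})$, it satisfies $\PP^-\cap R\BB\subseteq V_n\subseteq\PP^+$. When we condition on the positions of two vertices, we couple the other $n-2$ in the same way. The exceptional event is negligible even after summing over all pairs.

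The following facts about distant pairs are proved in the Appendix. Let $a=(1,0,\dots,0)$ if $p\ge2$, and $a=d^{-1/p}(1,\dots,1)$ if $p<2$. Then $\|a\|=1$ and $|a|=2/D$. A \emph{symmetry} is a linear map that preserves both norms.

\begin{lemma}\label{lem:pairs}
Call $x,y\in R\BB$ a \emph{$\zeta$-pair} if $\|y-x\|\ge DR(1-\zeta)$.
\begin{enumerate}
\item[(i)] If $\zeta n^{2/(d+1)}\to\infty$, then a.a.\ $V_n$ contains a $\zeta$-pair.
\item[(ii)] After a symmetry, the direction $u=(y-x)/\|y-x\|$ of a $\zeta$-pair satisfies $|u-a|\le C\sqrt\zeta$. If $p=2$, we can arrange that $u=a$.
\item[(iii)] The expected number of $\zeta$-pairs in $V_n$ is at most $Cn^2\zeta^{d+1}$ if $p\ne2$, and at most $Cn^2\zeta^{(d+3)/2}$ if $p=2$.
\item[(iv)] If $x,y$ is a $\frac12$-pair and $z$ lies on the segment $xy$, then $R\BB$ contains the Euclidean ball of radius $\frac14\min\{|z-x|,|z-y|\}$ about $z$.
\end{enumerate}
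\end{lemma}

\section{The limiting model}\label{sec:model}

Let $H=a^\perp$. The shape of the $\ell_p$-sphere near $a$ is described by the convex function $\varphi:H\to[0,\infty]$ given by
\[
\varphi(v)=\begin{cases}
\frac12(p-1)d^{2/p-1}|v|^2,&1<p\le2,\\
\frac1p\|v\|^p,&2<p<\infty,\\
0\text{ if }\|a+v\|=1,\text{ and }\infty\text{ otherwise},&p\in\{1,\infty\}.
\end{cases}
\]
A point $z=(v,t)\in H\times\Rr$ has \emph{position} $v(z)=v$ and \emph{height} $t(z)=t$. We measure volume in $H\times\Rr$ by identifying $(v,t)$ with $v+ta\in\Rr^d$. The set of permitted steps is
\[
S=\{(v,t):t\ge\varphi(v)\}.
\]
Every step in $S$ satisfies $t\ge0$ and $|v|\le C(1+t)$. By homogeneity, $\vol(S\cap\{t\le s\})=\alpha s^{1/\beta}$ for a constant $\alpha>0$. We fix $0<r\le1/(12\sqrt d)$ such that $\varphi(v)\le\frac12$ whenever $|v|\le4r$.

\begin{definition}[Chains]
Let the \emph{layers} $\Pi_1,\Pi_2,\dots$ be independent Poisson processes of intensity $1$ on $H\times\Rr$. A \emph{chain} of length $m$ is a sequence of points $z_i\in\Pi_i$, $1\le i\le m$, with $z_{i+1}-z_i\in S$. It runs \emph{from} $z$ if $z_1-z\in S$, and \emph{to} $z'$ if $z'-z_m\in S$. Let $T_m$ be the least value of $t(z_m)$ over all chains of length $m$ from the origin.
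\end{definition}

\begin{proposition}\label{prop:mu}
The ratio $T_m/m$ converges in probability to $\mu:=\inf_m\Ee[T_m]/m$, and
\[
\frac1{e\beta}\bigl(\alpha\,\Gamma(1+1/\beta)\bigr)^{-\beta}\le\mu\le\Gamma(1+\beta)\,\alpha^{-\beta}.
\]
\end{proposition}

\begin{proof}
Since $\Pr[T_1>s]=\exp(-\alpha s^{1/\beta})$, we have $\Ee[T_1]=\Gamma(1+\beta)\alpha^{-\beta}$. This is the upper bound. For $\theta>0$, summing over all chains from the origin gives
\[
\Ee\sum e^{-\theta t(z_m)}=\Bigl(\int_Se^{-\theta t}\Bigr)^m=\bigl(\alpha\,\Gamma(1+1/\beta)\,\theta^{-1/\beta}\bigr)^m .
\]
In particular, the minimum defining $T_m$ is attained. By Jensen's inequality the left side is at least $e^{-\theta\Ee[T_m]}$. The choice $\theta=e(\alpha\Gamma(1+1/\beta))^\beta$ yields the lower bound.

Write $m=Mm_0+j$ with $0\le j<m_0$. By concatenating optimal chains in successive layers, we bound $T_m$ by a sum of $M$ independent copies of $T_{m_0}$ and $j$ copies of $T_1$. As $m_0$ is arbitrary, the law of large numbers gives $\Ee(T_m/m-\mu)_+\to0$. Together with $\Ee[T_m]/m\ge\mu$, this implies convergence in $L^1$.
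\end{proof}

We need a way to steer a chain. A \emph{column step} from height $t$ with \emph{target} $w\in H$ selects the lowest point of the next layer that has position within $r$ of $w$ and height at least $t+1$. The gain in height is $1$ plus an exponential variable; let $\chi$ be the mean gain. If successive targets are at most $r$ apart, then successive positions are at most $3r$ apart, so the steps lie in $S$.

\begin{lemma}\label{lem:block}
For all $\delta,\eta>0$ there are $m$ and $W\ge r$ such that, with probability at least $1-\eta$, some chain of length $m$ has all its heights in $(1,(\mu+\delta)m)$ and satisfies $|v(z_i)|\le W$ for all $i$ and $|v(z_1)|,|v(z_m)|\le r$.
\end{lemma}

\begin{proof}
Choose $m_0$ with $\Ee[T_{m_0}]\le(\mu+\delta/4)m_0$. The endpoint of an optimal chain of length $m_0$ is almost surely unique. Its position is integrable, being at most $C(m_0+T_{m_0})$ in norm. The law of this position is invariant under $v\mapsto-v$ if $p>1$, and under permutations of the coordinates if $p=1$. In both cases its mean is $0$.

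Make one column step from the origin with target $0$, and append $M$ successive optimal chains of length $m_0$. As $M\to\infty$, the position reached is $o(M)$ in probability. We can therefore finish with $\lceil\delta M/(4\chi)\rceil$ column steps whose targets move evenly back to $0$. The final height is at most $(\mu+\delta/2)Mm_0+o(M)$ in probability. Now fix a large $M$, and then a large $W$.
\end{proof}

The next lemma says that a free choice of the starting point is of little help. We use orthonormal coordinates on $H$.

\begin{lemma}\label{lem:cube}
Let $0<\delta<\mu$, and let $\eta>0$ be sufficiently small. Let $\pi_m$ be the probability that some chain of length $m$ has $z_1\in[0,\eta m)^d$ and $t(z_m)\le(\mu-\delta)m$. Then $\pi_m\to0$.
\end{lemma}

\begin{proof}
Put $m'=\lceil\eta m\sqrt d/r\rceil$. Move the event to the layers $m'+1,\dots,m'+m$ and raise it by $2\chi m'$; its probability is unchanged. When it occurs, select such a chain as a function of those layers, and let $w$ be its first position. Make $m'$ column steps from the origin with targets $iw/m'$, $1\le i\le m'$. With conditional probability $1-o(1)$, they end below height $2\chi m'-1$ and so join the selected chain. For small $\eta$ and large $m$, we then have
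\[
T_{m+m'}\le2\chi m'+(\mu-\delta)m\le(\mu-\delta/2)(m+m').
\]
By Proposition~\ref{prop:mu}, this has probability $o(1)$.
\end{proof}

We now relate chains to paths in $G$. For $u$ near $a$, let $g_u$ be the derivative of $\|\cdot\|$ at $u$. The functional $g=g_a$ satisfies $g(a)=1$, $g|_H=0$ and $g\le\|\cdot\|$.

\begin{definition}[Frames]
A \emph{frame} is a pair $(u,h)$, depending on $n$, with $\|u\|=1$ and $h>0$. It is \emph{admissible} if $h\to0$ and $u\to a$, and if in addition $|u-a|=o(h^{1/q})$ when $2<q<\infty$. Put
\[
\Psi_i(v,t)=(i-ht)\,u+h^{1/q}\bigl(v-g_u(v)u\bigr),\qquad
S_{u,h}=\{z:\|\Psi_1(z)\|\le1\}.
\]
A \emph{frame chain} is defined like a chain, but with $S_{u,h}$ in place of $S$ and with layers of intensity $1+o(1)$.
\end{definition}

The points $x+\Psi_i(z)$ and $x+\Psi_{i+1}(z')$ are within distance $1$ exactly when $z'-z\in S_{u,h}$. Height thus records, in units of $h$, how far a path has fallen behind a walker of unit speed. The map $\Psi_i$ multiplies volume by $g(u)h^{1/\beta}$. Hence it pulls a Poisson process of intensity $(1+o(1))h^{-1/\beta}$ back to one of intensity $1+o(1)$. These pullbacks are independent layers as long as we use disjoint regions of $\Rr^d$ for different $i$. The following lemma is also proved in the Appendix.

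\begin{lemma}\label{lem:frame}
Let $(u,h)$ be admissible.
\begin{enumerate}
\item[(i)] The indicator of $S_{u,h}$ converges almost everywhere to that of $S$.
\item[(ii)] If $hs\to0$, then $S_{u,h}\supseteq\{|v|\le3r,\ 1\le t\le s\}$ for large $n$.
\item[(iii)] For large $n$ we have $S_{a,h}\subseteq\{t\ge0,\ |v|\le C(1+t)\}$. Moreover, $\|a+v\|=1+o(h)$ if $v\in H$ and $|v|=o(h^{1/q})$.
\end{enumerate}
\end{lemma}

Fix $m$ and bounded Borel sets $U_1,\dots,U_m$. Each $U_i$ contains finitely many points of $\Pi_i$, and differences of points in consecutive layers almost surely avoid any given null set. So part (i) yields
\begin{equation}\label{eq:transfer}
\Pr[\text{some frame chain has all }z_i\in U_i]\to\Pr[\text{some chain has all }z_i\in U_i].
\end{equation}
The constants in our estimates will not depend on the admissible frame. By applying an estimate to a worst sequence of pairs $x,y$, we therefore make it uniform over the pairs under consideration.

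\section{A second-order lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Under the hypotheses of Theorem~\ref{thm:main}, almost always
\[
\diam(G)\ge R\Delta+(1-\delta)E-\omega\eps .
\]
\end{theorem}

In this section we use the frame $(a,\eps)$. A \emph{path} is a sequence $y_1,\dots,y_k$ of distinct points with $\|y_{i+1}-y_i\|\le1$. Given a base point $x$, we write $y_i=x+\Psi_i(z_i)$. The \emph{lag} of the path is
\[
t(z_k)-t(z_1)=\bigl(k-1-g(y_k-y_1)\bigr)/\eps .
\]
Lag is nonnegative and adds over edges. The main step is to show that it is rarely much less than $\mu k$.

\begin{proposition}\label{prop:tail}
Let $0<\delta<\mu$. There are $\theta,A>0$ such that the following holds for large $n$ and all $x\in\Rr^d$, $k\ge1$, $\rho\ge1$ and $s\in\Rr$. The probability that $\PP^+$ contains a path of $k$ points with $|z_1|\le\rho$ and lag at most $s$ is at most
\[
A\rho^d\exp\bigl(-\theta((\mu-\delta)k-s)\bigr).
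\]
\end{proposition}

\begin{proof}
Fix $\eta\le\delta/4$ small enough for Lemma~\ref{lem:cube} with $\delta/2$ in place of $\delta$. Tile $H\times\Rr$ by cubes of side $\eta m$, where the large constant $m$ is chosen below. There are $O(\rho^d)$ choices for the cube containing $z_1$; fix one.

Let $M=\lfloor(k-1)/m\rfloor$. The \emph{skeleton} of a path is the sequence of cubes containing $z_1,z_{m+1},\dots,z_{Mm+1}$. We encode it by its $M$ increments $(w,j)\in\Zz^{d-1}\times\Zz$. By Lemma~\ref{lem:frame}(iii), each increment satisfies
\begin{equation}\label{eq:increments}
j\ge0,\qquad |w|\le C_\eta(1+j),
\end{equation}
with $C_\eta$ independent of $m$. If the lag is at most $s$, then the values of $j$ sum to at most $s/(\eta m)+1$.

Call an increment \emph{fast} if $(j+1)\eta\le\mu-\delta/2$. Suppose that the increment from $z_{bm+1}$ to $z_{bm+m+1}$ is fast. Then $z_{bm+1},\dots,z_{bm+m}$ starts in a prescribed cube, has its steps in $S_{a,\eps}$, and stays within height $(\mu-\delta/2)m$ of the base of that cube. The existence of such points in $\PP^+$ is an increasing event that depends on a bounded region. Its probability $\pi$ does not depend on $x$, $b$ or the cube. For large $n$ the $m$ layers involved occupy disjoint regions, so $\pi\to\pi_m$ by \eqref{eq:transfer}.

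The events belonging to different fast increments are witnessed by disjoint sets of points. The BK inequality for Poisson processes \cite{vdB} states that the probability of disjoint occurrence of increasing events on a bounded region is at most the product of their probabilities. So a given skeleton with $f$ fast increments is realized with probability at most $\pi^f$. Summing over skeletons, we find for every $\vartheta>0$ that the probability of a path as in the statement, starting in the fixed cube, is at most
\[
e^{\vartheta(s/(\eta m)+1)}\,e^{-\vartheta M(\mu-\delta)/\eta}\,Z^M,
\qquad
Z=\sum_{(w,j)}\pi^{\mathbf 1[(w,j)\text{ fast}]}\,e^{-\vartheta(j-(\mu-\delta)/\eta)},
\]
where the sum is over \eqref{eq:increments}.

An increment that is not fast has $j-(\mu-\delta)/\eta\ge\delta/(4\eta)$. Choose $\vartheta$, independently of $m$, so that these increments contribute at most $\frac12$ to $Z$. The number of fast increments is bounded independently of $m$. By Lemma~\ref{lem:cube}, we can then choose $m$ so that they too contribute at most $\frac12$ for large $n$. Thus $Z\le1$. Since $Mm\ge k-m$, the result follows with $\theta=\vartheta/(\eta m)$.
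\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $p\ne2$ and $R$ is bounded, then $E=O(\eps)$ and the trivial bound $\diam(G)\ge R\Delta$ suffices. Two cases remain.

\smallskip
\textbf{Case 1:} $p\neq2$ and $R\to\infty$, or $p=2$ and $R\ge\ln^2n$. Here $E=(1+o(1))\mu\eps DR$. Put $\zeta=Rn^{-2/(d+1)}$. By Lemma~\ref{lem:pairs}(i), the pair attaining $\Delta$ is a.a.\ a $\zeta$-pair. It is therefore enough to show that a.a.\ every $\zeta$-pair of vertices satisfies
\begin{equation}\label{eq:pairlower}
d_G(x,y)\ge\|y-x\|+(1-\delta)E.
\end{equation}

Condition on the positions of such a pair. Since $n$ is of order $NR^d$, we have $\sqrt\zeta=o(N^{-1/(d+1)})=o(\eps^{1/q})$. After a symmetry, Lemmas~\ref{lem:pairs}(ii) and~\ref{lem:frame}(iii) give $g(y-x)=\|y-x\|-o(\eps R)$. If \eqref{eq:pairlower} fails, then a shortest path from $x$ to $y$ has $k=(1+o(1))DR$ edges and lag at most $(1-\delta+o(1))\mu k$. Its interior vertices form a path in $\PP^+$ with $|z_1|=O(R)$. Apply Proposition~\ref{prop:tail} with $\mu\delta/2$ in place of $\delta$, and sum over $k$. This shows that \eqref{eq:pairlower} fails with probability at most $e^{-cR}$.

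The expected number of $\zeta$-pairs is $O(R^{d+1})$ if $p\ne2$, by Lemma~\ref{lem:pairs}(iii), and is at most $n^2$ if $p=2$. Either way, the expected number of failures tends to $0$.

\smallskip
\textbf{Case 2:} $p=2$ and $R<\ln^2n$. Now $\eps=n^{-2/(d+1)+o(1)}$ and $R\ge2/3$. We look for two almost antipodal vertices that are both forced to make a poor first step. Any unit vector $u$ can play the role of $a$, and then $\Psi_i(v,t)=(i-\eps t)u+\sqrt\eps\,v$ for $v\perp u$. Put $t^*=(1-\delta/2)t_n/2$ and
\begin{align*}
P_u&=-Ru+\Psi_0\bigl(\{-1\le t\le-\tfrac12,\ |v|\le\tfrac12\}\bigr),\\
Q_u&=-Ru+\Psi_1\bigl(\{-1\le t\le t^*,\ |v|\le\sqrt{2t+2}+1\}\bigr).
\end{align*}
Then $P_u\subseteq R\BB$. Every permitted step $(v,t)$ has $|v|^2\le2t$, so an edge of lag at most $t^*$ that starts in $P_u$ ends in $Q_u$.

Let $A_u$ be the event that $P_u$ and $-P_u$ both meet $\PP^-$, while $Q_u\cup-Q_u$ misses $\PP^+$. The quantity $N\vol(P_u)$ is a positive constant, and $N\vol(Q_u)=(\frac12+o(1))\Lambda(2t^*)$. Hence
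\[
\Pr[A_u]\ge c\,n^{-(1-\delta/2)(d-1)/(d+1)} .
\]
Choose $n^{(d-1)/(d+1)-o(1)}$ directions $u$ whose lines make pairwise angles of at least $\sqrt\eps\ln^3n$. Let $X$ count the directions for which $A_u$ occurs. Then $\Ee[X]\to\infty$.

The sets $\pm P_u$ are pairwise disjoint. They also miss all the sets $\pm Q_{u'}$, which lie within $o(1)$ of the sphere of radius $|R-1|\le R-\frac13$. Each $Q_u$ has diameter $O(\sqrt{\eps t_n})$ and lies in a slab of width $O(\eps t_n)$ normal to $u$. So for $u\ne u'$,
\[
N\vol(Q_u\cap\pm Q_{u'})\le CN\,\frac{(\eps t_n)^2\,(\eps t_n)^{(d-2)/2}}{\sqrt\eps\,\ln^3n}
=\frac{C\,t_n^{(d+2)/2}}{\ln^3n}=o(1).
\]
It follows that $\Pr[A_u\cap A_{u'}]=(1+o(1))\Pr[A_u]\Pr[A_{u'}]$ uniformly. By Chebyshev's inequality, a.a.\ $X\ge\Ee[X]/2$.

Suppose that $A_u$ occurs, and take vertices $x\in P_u$ and $y\in-P_u$. Assume that $k=d_G(x,y)<2R+(1-\delta)E$. As $k\ge u\cdot(y-x)\ge2R-2\eps$ and $E\to0$, there is at most one possible value of $k$, and it is at least $2$. A shortest path has lag at most $(1-\delta)(2\mu R+t_n)+2$. Its first and last edges each have lag greater than $t^*$. Its $k-1$ interior vertices therefore form a path in $\PP^+$ of lag at most
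\[
2(1-\delta)\mu R-\delta t_n/2+2,
\]
with $|z_1|\le C\ln^2n$ for the base point $-Ru$. This path avoids $\pm Q_u$. It also avoids $\pm P_u$, because its $i$th point has $u$-coordinate $-R+i+o(1)$.

Let $B_u$ be the event that $\PP^+$ contains a path with these properties. It is independent of $A_u$. Proposition~\ref{prop:tail}, with $\mu\delta/2$ in place of $\delta$, gives
\[
\Pr[B_u]\le C(\ln n)^{2d}e^{-\theta\delta t_n/2}=o(1).
\]
By Markov's inequality, a.a.\ fewer than $\Ee[X]/2$ directions satisfy $A_u\cap B_u$. So a.a.\ some direction satisfies $A_u$ but not $B_u$, and then $\diam(G)\ge2R+(1-\delta)E$. Since $\Delta\le2$, the proof is complete.
\end{proof}

\section{An absolute upper bound}\label{sec:absolute}

Near the connectivity threshold, $V_n$ has holes that block a straight route. The next result bounds the cost of walking around them. It is a variant of \cite[Theorem 8]{EMY}; see also \cite{FSS}. We include a short proof that is valid for every $c_0>0$.

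\begin{proposition}\label{prop:absolute}
Suppose that $N\ge c_0\ln n$ and $R\to\infty$. There is a constant $K$ such that, almost always, either $G$ is disconnected or $d_G(x,y)\le K(1+\|x-y\|)$ for all vertices $x,y$.
\end{proposition}

\begin{proof}
The radial map from $[-R,R]^d$ onto $R\BB$ is bi-Lipschitz, with constants depending only on $d$. Use it to transport a cubical grid to $R\BB$, so that the resulting \emph{cells} have $\ell_p$-diameter at most $\frac12$ and volume at least $c$. Vertices in equal or neighboring cells are adjacent. Conversely, the cells of adjacent vertices have indices that differ by at most a constant integer $J$ in each coordinate.

Choose a constant $m$ so that any $m$ given cells are all empty with probability at most $e^{-cmN}\le n^{-2}$. Put $L=3J(m+2)$, and call an $L\times\dots\times L$ array of cells a \emph{window}. There are $O(n)$ windows, so a.a.\ each has fewer than $m$ empty cells. Assume this, and assume that $G$ is connected.

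A \emph{slice} of a window is obtained by fixing one coordinate of the index. It is \emph{full} if it has no empty cell. The \emph{core} of a window is the set of vertices in its full slices. There are full slices in every direction, and slices in different directions intersect. Hence any two vertices of a core are at graph distance at most $L^d$. Two windows that differ by a unit shift share $L-1\ge m$ slices, so their cores intersect.

Given a vertex $x$, choose a window around its cell that, on each side, either extends at least $L/3$ cells further or reaches the edge of the grid. Some path from $x$ leaves this window. Before doing so, it visits at least $m$ parallel slices, one of which is full. Thus $x$ is joined to the core by a path inside the window. A shortest such path has at most two vertices in each cell, and so has length at most $2L^d$. Finally, the windows chosen for $x$ and $y$ differ by $O(1+\|x-y\|)$ unit shifts.
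\end{proof}

\section{The matching upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Under the hypotheses of Theorem~\ref{thm:main}, almost always, either $G$ is disconnected or
\[
\diam(G)\le\lceil R\Delta+(1+\delta)E+\omega\eps\rceil .
\]
\end{theorem}

The proof rests on two constructions. The first gives narrow chains that gain height at almost the optimal rate.

\begin{lemma}\label{lem:crossing}
For each $\delta>0$ there are $\theta>0$, $A\ge1$ and $W\ge r$ with the following property. Let $(u,h)$ be admissible, let $hs\to0$, and let $n$ be large. For every $k\ge1$ there is a random variable $\tau$, determined by the points of the first $k$ layers with $|v|\le W$, such that
\[
\Ee[e^{\theta'\tau}]\le Ae^{\theta'(\mu+\delta)k}\qquad(0<\theta'\le\theta).
\]
If $\tau\le s$, then there is a frame chain of length $k$ with heights in $[1,\tau]$ and
\[
|v(z_i)|\le\min\{W,\ ri,\ r(k+1-i)\}\qquad(1\le i\le k).
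\]
\end{lemma}

We call such a frame chain a \emph{crossing}.

\begin{proof}
Choose $\eta\in(0,\frac12)$ with $(\mu+\delta/2)/(1-2\eta)<\mu+\delta$. Take $m$ and $W$ from Lemma~\ref{lem:block}, applied with $\delta/2$ and $\eta$. Put $b=(\mu+\delta/2)m$ and $j=\lceil W/r\rceil$. If $k\ge2j$, divide the layers into $j$ single layers, then blocks of $m$ layers, and then between $j$ and $j+m$ single layers. If $k<2j$, let all layers be single.

We go through the layers in order and maintain a \emph{level}, initially $0$. In a single layer, make a column step from the current level with target $0$. The height of the selected point is the new level. In a block, look for a frame chain as in Lemma~\ref{lem:block}, shifted up by the current level, and then raise the level by $b$. Repeat this in the same block until a frame chain is found. The attempts use disjoint regions, and by \eqref{eq:transfer} each succeeds with probability at least $1-2\eta$.

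Let $\tau$ be the final level. If $\tau\le s$, then each link between consecutive pieces has $|v|\le2r$ and $1\le t\le s$. It is permitted by Lemma~\ref{lem:frame}(ii), so we have a crossing.

The gains in level are independent. The gain in a block is dominated by $b$ times a geometric variable, and this product has mean $b/(1-2\eta)<(\mu+\delta)m$. For small $\theta$, its exponential moment is therefore at most $e^{\theta(\mu+\delta)m}$. The at most $2j+m$ single layers contribute a bounded factor $A$. This proves the bound for $\theta'=\theta$, and Jensen's inequality gives it for smaller $\theta'$.
\end{proof}

To obtain the exact constant in $t_n$, we need the exact tail when $p=2$. The second construction achieves this with many disjoint routes that spread out from the two endpoints.

\begin{lemma}\label{lem:fan}
Let $p=2$, $u=a$, and $\delta,\eta_0>0$. Suppose that $k\ge1$, $T\to\infty$, $s\ge(\mu+\delta)k+T$ and $hs\to0$. For large $n$, with probability at least $1-e^{-(1-\eta_0)\Lambda(T)}$, there is a frame chain of length $k$ from $(0,0)$ to $(0,s)$ with all $|v(z_i)|\le C\sqrt T$.
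\end{lemma}

\begin{proof}
Fix a small $\eta>0$. A step $(w,t)$ lies in $S_{a,h}$ exactly when $|w|^2\le t(2-ht)$. For large $n$ it thus suffices that $(1+\eta)|w|^2/2\le t\le s$.

Take $\theta,A,W$ from Lemma~\ref{lem:crossing}. Choose $\xi\le r/\sqrt d$ so small that $\theta':=(1-\eta)\xi^{d-1}\le\theta$. Put $F=3W/\xi$, and choose an integer $j\ge2$ with $8F^2/(j-1)\le\eta$. Let $1=f_1<\dots<f_j=F$ be evenly spaced.

We define a route for each $v\in\xi\Zz^{d-1}$ with $|v|^2\le(1-4\eta)T$. Suppose first that $k>2j$. In layers $i$ and $k+1-i$, for $1\le i\le j$, the route has its position in the cube of side $\xi$ centered at $f_iv$. In the other $k-2j$ layers it follows a crossing, translated to position $Fv$ and to the current level; this raises the level by $\tau$. If $k\le2j$, the route uses the cube centered at $v$ in every layer, and we put $\tau=0$. Since $f_i\ge1$ and $F\xi=3W$, different routes use disjoint sets of positions in each layer. They are therefore independent.

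Reserve a height of $|v|^2/2+\eta T$ for the first step, and the same for the last step to $(0,s)$. Reserve $(F\sqrt T/(j-1)+2r)^2+1$ for every other step into a cube. For large $T$ these amounts are enough to make the steps permitted, and their sum is at most $|v|^2+4\eta T$. In each cube, select the lowest point that exceeds the current level by at least the reserved amount, and make its height the new level. There are at most $2j$ overshoots. They are exponential variables of rate $(1+o(1))\xi^{d-1}$, independent of each other and of $\tau$.

The route gives the required frame chain unless $\tau$ and the overshoots sum to more than $s-|v|^2-4\eta T$. By Markov's inequality with exponent $\theta'$, this has probability at most
\[
A(2/\eta)^{2j}\exp\bigl(-(1-\eta)\,\xi^{d-1}\,((1-4\eta)T-|v|^2)\bigr).
\]
We multiply these bounds over the $O(T^{(d-1)/2})$ routes. The exponents form a Riemann sum for $\Lambda$, and the prefactors contribute $e^{o(\Lambda(T))}$. So all routes fail with probability at most $\exp(-(1-\eta-o(1))\Lambda((1-4\eta)T))$. The lemma follows by taking $\eta$ small.
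\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\omega\le\ln n$. Put $\zeta_0=\omega n^{-2/(d+1)}$ and $\delta_1=\mu\delta/4$. For $x,y\in R\BB$, define
\begin{gather*}
\ell=\|y-x\|,\qquad \ell^*=\max\{\ell,DR(1-\zeta_0)\},\\
k=\lceil\ell^*+(1+\delta)E+\omega\eps\rceil,\qquad \sigma=1-\ell/k .
\end{gather*}
By Lemma~\ref{lem:pairs}(i), a.a.\ $\ell^*\le R\Delta$ for all pairs of vertices. Our aim is thus to join each pair by at most $k$ edges. We condition on the positions $x,y$ of a pair and use points of $\PP^-$.

We have $\max\{2,R\}\le k\le(1+o(1))DR+1$. Consequently
\begin{equation}\label{eq:slack}
\frac{k-\ell}{\eps}\ge\frac{\ell^*-\ell}{\eps}+(\mu+2\delta_1)k+(1+\delta)t_n+\omega-C .
\end{equation}
Also $\ell\ge(1-\sigma)\ell^*$, so $x,y$ is a $(\zeta_0+\sigma)$-pair. After a symmetry, its direction $u$ satisfies $|u-a|\le C\sqrt{\zeta_0+\sigma}$, with $u=a$ if $p=2$. Since $N=O(n)$,
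\begin{equation}\label{eq:zeta}
\sqrt{\zeta_0}=o(\eps^{1/q})\qquad\text{if }q>2 .
\end{equation}
Put $\sigma_0=N^{-1/(2d)}$. Lemmas~\ref{lem:crossing} and~\ref{lem:fan} will be applied with $\delta_1$ in place of $\delta$. Whenever we use a frame with $h>\eps$, we first thin $\PP^-$ to intensity $(1+o(1))h^{-1/\beta}$.

\smallskip
\textbf{Step 1.} Suppose that $\sigma\ge\sigma_0$. Divide the segment $xy$ into $\lceil\ell/(1-\sigma_0)\rceil\le k$ equal parts. About each interior division point, place an $\ell_p$-ball of radius $\sigma_0/2$. These balls are disjoint. We say that a ball \emph{fails} if it misses $\PP^-\cap R\BB$. The failures are independent, and each has probability at most $e^{-c\sqrt N}$. Vertices in consecutive balls are adjacent, and those in the first and last balls are adjacent to $x$ and $y$ respectively. So $d_G(x,y)\le k$ if no ball fails.

\smallskip
\textbf{Step 2.} Suppose that $\sigma<\sigma_0$ and $R\ge\ln^2n$. Put $\mu'=\mu+2\delta_1$ and $h=\sigma/\mu'$, so that $y=x+\Psi_k(0,\mu'k)$. By \eqref{eq:slack} we have $h\ge\eps$, and by \eqref{eq:zeta} the frame $(u,h)$ is admissible.

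Let $k_0=\lfloor\min\{R,N^{1/(4d)}\}\rfloor$, so that $hk_0\to0$. Divide the layers $1,\dots,k-1$ into consecutive \emph{groups} of between $k_0$ and $2k_0$ layers. In the group $i+1,\dots,i+m$, look for a crossing with heights in $[\mu'i+1,\mu'(i+m)-1]$. The group \emph{fails} if there is none.

The points considered in layer $i$ have the form $x+\Psi_i(v,t)$ with $i-ht=(1-\sigma)i+o(1)$. Different layers thus occupy disjoint regions. So the groups fail independently, and by Lemma~\ref{lem:crossing} each fails with probability at most $Ce^{-\theta\delta_1k_0}$. By Lemma~\ref{lem:frame}(ii), crossings of consecutive groups are joined by an edge, and crossings of the first and last groups are joined to $x$ and $y$.

We must check that the crossings lie in $R\BB$. The point $x+(i-ht)u$ of the segment $xy$ has Euclidean distance at least $\frac3{4\sqrt d}\min\{i,k-i\}$ from both ends. The point of the crossing in layer $i$ lies within $2r\min\{i,k-i\}$ of it. As $2r\le\frac3{16\sqrt d}$, Lemma~\ref{lem:pairs}(iv) applies. Hence $d_G(x,y)\le k$ if no group fails.

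\smallskip
\textbf{Step 3.} We now deal with the failures in Steps 1 and 2. If $N\ge(\ln n)^{8d}$, each ball or group fails with probability at most $Ce^{-c\ln^2n}$. Then a.a.\ there is no failure for any pair.

If $N<(\ln n)^{8d}$, then $R=n^{1/d-o(1)}$, and Steps 1 and 2 cover all pairs. Each ball or group fails with probability at most $N^{-3}$. By Chernoff's bound, a given pair has more than $2kN^{-3}$ failures with probability at most $\exp(-kN^{-3}/3)$. Almost always, no pair has so many. A maximal run of $j$ failures leaves a gap between two vertices at distance $O(jN)$. If $G$ is connected, we close each gap by Proposition~\ref{prop:absolute} and obtain
\[
d_G(x,y)\le k+O(RN^{-2})=k+o(E).
\]
Here $E\to\infty$, so this proves the theorem with $2\delta$ in place of $\delta$. That suffices, since $\delta$ is arbitrary.

\smallskip
\textbf{Step 4.} It remains to treat $\sigma<\sigma_0$ when $R<\ln^2n$. Now $N=n^{1-o(1)}$ and $k-\ell=\sigma k\le n^{-c}$. Put
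\[
h=\max\Bigl\{\eps,\frac{k-\ell}{\ln^3n}\Bigr\},\qquad s=\frac{k-\ell}h .
\]
Then $y=x+\Psi_k(0,s)$ and $hs\to0$. The frame $(u,h)$ is admissible, by \eqref{eq:zeta} and the bounds $\sigma\le h\ln^3n$ and $h\le n^{-c}$. As in Step 2, the layers occupy disjoint regions for heights in $[0,s]$, and a crossing of all $k-1$ layers with $\tau\le s-1$ gives a path of $k$ edges in $G$. Lemma~\ref{lem:crossing} bounds the probability that there is no such crossing by
\begin{equation}\label{eq:fail}
C\exp\bigl(-\theta(s-(\mu+\delta_1)k)\bigr).
\end{equation}
If $h>\eps$, then $s=\ln^3n$ while $k=O(\ln^2n)$, so \eqref{eq:fail} is $o(n^{-2})$. We may therefore restrict attention to pairs with $h=\eps$.

Suppose that $p\ne2$, and classify the pairs by $j=\lfloor(\ell^*-\ell)/\eps\rfloor$. A pair of class $j$ is a $(\zeta_0+(j+1)\eps)$-pair. Since $\beta\ge2/(d+1)$, we have $n^{2/(d+1)}\eps\le CR^2$. By Lemma~\ref{lem:pairs}(iii), \eqref{eq:slack} and \eqref{eq:fail}, the expected number of pairs without a crossing is at most
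\[
C\sum_{j\ge0}\bigl(\omega+(j+1)R^2\bigr)^{d+1}e^{-\theta(j+\delta_1R+\omega)}
\le C\omega^{d+1}e^{-\theta\omega}=o(1).
\]

Finally, suppose that $p=2$. A pair with $h=\eps$ is a $(\zeta_0+\eps\ln^3n)$-pair. By Lemma~\ref{lem:pairs}(iii), the expected number of these is at most $n^{(d-1)/(d+1)+o(1)}$. By \eqref{eq:slack}, we may apply Lemma~\ref{lem:fan} to the $k-1$ layers with $T=(1+\delta)t_n$. The resulting path stays within $O(\sqrt{\eps T})=o(1)$ of the segment $xy$, so it lies in $R\BB$ by Lemma~\ref{lem:pairs}(iv). For small $\eta_0$, the probability that the construction fails is at most
\[
e^{-(1-\eta_0)\Lambda(T)}\le n^{-(1+\delta)(d-1)/(d+1)} .
\]
Again the expected number of failures tends to $0$.
\end{proof}

Since $\diam(G)$ is an integer when $G$ is connected, Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}. To deduce \eqref{eq:intro}, note that $\eps t_n=O(1)$ and that we may take $\omega\eps\to0$. Moreover $R=O(n^{1/d})$ and $1/d<2/(d+1)$, so Lemma~\ref{lem:pairs}(i) shows that $R(D-\Delta)\to0$ in probability.

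Two comments are in order. First, for $p=2$ and fixed $k\ge2$, the theorem gives the sharp threshold for having diameter at most $k$. Suppose that
\[
\frac2\lambda=k-\gamma\Bigl(\frac{(d-1)\ln n}{2\kappa N}\Bigr)^{2/(d+1)}
\]
for a constant $\gamma>0$. Then a.a.\ $\diam(G)=k$ if $\gamma>1$, and a.a.\ $\diam(G)=k+1$ if $\gamma<1$. Here we have used that $2-\Delta=o(\eps t_n)$ a.a., by Lemma~\ref{lem:pairs}(i).

Second, we do not have a closed form for $\mu$, nor a rate for the $o(1)$ in \eqref{eq:intro}. For $d=p=2$ we have $\alpha=4\sqrt2/3$, and Proposition~\ref{prop:mu} gives $0.29<\mu<0.60$. For fixed $1<p<\infty$, Stirling's formula shows that the ratio of the two bounds in that proposition tends to $1$ as $d\to\infty$.

\appendix
\section{Facts about $\ell_p$-geometry near the antipodes}

\subsection{Distant pairs}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
We may take $R=1$ and $\zeta\le1$. A cap of $\BB$ of height $\zeta$ has volume of order $\zeta^{(d+1)/2}$. Under the hypothesis of (i), the two caps of height $\zeta$ centered at $\pm a/|a|$ a.a.\ contain vertices $y$ and $x$. These satisfy $\|y-x\|\ge g(y-x)\ge D(1-\zeta)$. This is the argument of \cite[Proposition 7]{EMY}.

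Now let $x,y$ be a $\zeta$-pair, and put $e=(y-x)/|y-x|$. Since $\|\cdot\|\le\frac D2|\cdot|$, we have $|y-x|\ge2(1-\zeta)$ and $\|e\|\ge\frac D2(1-\zeta)$.

Suppose that $p\ne2$. Let $e_0$ be the closest vector to $e$ among the images of $a/|a|$ under signed permutations of the coordinates. Then $\|e\|_\infty=e\cdot e_0$ if $p>2$, and $\|e\|_1=\sqrt d\,e\cdot e_0$ if $p<2$. Interpolating with $|e|=1$ by H\"older's inequality, we get
\[
\|e\|\le\tfrac D2\,(e\cdot e_0)^{|1-2/p|}.
\]
Hence $e\cdot e_0\ge1-C\zeta$, which gives (ii). It also gives $e_0\cdot(y-x)\ge2-C\zeta$. So $x$ and $y$ lie in one of finitely many pairs of caps of height $C\zeta$, and (iii) follows.

If $p=2$, then (ii) holds by rotation. For (iii), note that $|x|\ge1-2\zeta$ and $-x\cdot y\ge1-4\zeta$. Thus $x$ lies in a shell of volume $O(\zeta)$, and given $x$, the point $y$ lies in a cap of height $O(\zeta)$.

For (iv), a point $z$ of the segment satisfies $|z|^2\le1-|z-x|\,|z-y|$. Therefore $1-|z|\ge\frac12|z-x|\,|z-y|$. Since $|y-x|\ge1$, the larger of the last two factors is at least $\frac12$.
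\end{proof}

\subsection{The rescaled $\ell_p$-ball}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Put $\psi(v)=(\|\Psi_1(v,0)\|-1)/h$. We claim that $\psi\to\varphi$ uniformly on compact subsets of the interior of $\{\varphi<\infty\}$.

If $1<p\le2$, the norm is smooth near $a$, and its second derivative at $a$ in a direction $v\in H$ is $2\varphi(v)$. The functional $g_u$ vanishes on $v-g_u(v)u$, so the claim follows from Taylor's formula at $u$.

If $2<p<\infty$, write $u=u_1a+u'$ with $u'\in H$, so that $|u'|=o(h^{1/p})$. Then $h^{1/p}g_u(v)=O(h^{1/p}|u'|^{p-1})=o(h)$. The claim follows because
\[
\|u+h^{1/p}v\|^p=1-\|u'\|^p+\|u'+h^{1/p}v\|^p=1+h\bigl(\|v\|^p+o(1)\bigr).
\]

If $p\in\{1,\infty\}$, then $g_u=g$ for large $n$, and $u+v$ lies in the facet of the $\ell_p$-ball that contains $a$. So $\psi(v)=0$.

For $v$ in such a compact set and $ht\to0$, homogeneity now gives
\[
\|\Psi_1(v,t)\|=(1-ht)\Bigl(1+h\,\psi\Bigl(\frac v{1-ht}\Bigr)\Bigr)=1+h\bigl(\varphi(v)-t+o(1)\bigr).
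\]
This proves (ii), by the choice of $r$. It also proves (i), once we note that $\|\Psi_1(v,t)\|\to\|a+v\|>1$ when $\varphi(v)=\infty$.

For (iii), let $u=a$ and $(v,t)\in S_{a,h}$. Then $1-ht=g(\Psi_1(v,t))\le1$, so $t\ge0$. If $q=\infty$, then $v$ is the projection to $H$ of a vector of norm at most $1$, and is bounded. If $q<\infty$, the triangle inequality gives $\psi(v)\le t$. The function $\psi$ is convex and vanishes at $0$, and by the claim $\psi\ge c$ on the unit sphere of $H$ for large $n$. Hence $|v|\le\max\{1,t/c\}$. The last assertion of (iii) follows from the claim and the continuity of $\varphi$ at $0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{vdB} J.~van den Berg, \emph{A note on disjoint-occurrence inequalities for marked Poisson point processes}, J. Appl. Probab. \textbf{33} (1996), 420--426.

\bibitem{DDHM} V.~Dani, J.~D\'iaz, T.~P. Hayes and C.~Moore, \emph{Reconstruction of random geometric graphs: breaking the $\Omega(r)$ distortion barrier}, arXiv:2107.14323.

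\bibitem{DMPP} J.~D\'iaz, D.~Mitsche, G.~Perarnau and X.~P\'erez-Gim\'enez, \emph{On the relation between graph distance and Euclidean distance in random geometric graphs}, Adv. in Appl. Probab. \textbf{48} (2016), 848--864.

\bibitem{DGM} K.~Dubin, C.~Gorski and M.~Michelen, \emph{The geometry of the giant component of random geometric graphs}, arXiv:2606.01627.

\bibitem{EMY} R.~B. Ellis, J.~L. Martin and C.~Yan, \emph{Random geometric graph diameter in the unit ball}, Algorithmica \textbf{47} (2007), 421--438; arXiv:math/0501214.

\bibitem{FSS} T.~Friedrich, T.~Sauerwald and A.~Stauffer, \emph{Diameter and broadcast time of random geometric graphs in arbitrary dimensions}, Algorithmica \textbf{67} (2013), 65--88.

\bibitem{Kes} H.~Kesten, \emph{Aspects of first passage percolation}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

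\bibitem{P03} M.~Penrose, \emph{Random Geometric Graphs}, Oxford University Press, 2003.

\bibitem{YCG} C.-L. Yao, G.~Chen and T.-D. Guo, \emph{Large deviations for the graph distance in supercritical continuum percolation}, J. Appl. Probab. \textbf{48} (2011), 154--172.

\end{thebibliography}

\end{document}
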